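\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Lattice paths of slope $2/5$ via Stirling's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knuth conjectured that two counts of lattice paths below a line of slope $2/5$ satisfy $A_n/B_n=\kappa_1-\kappa_2/n+O(n^{-2})$. Banderier and Wallner proved this, with two-term asymptotics for both counts, by the kernel method and singularity analysis.

We give a short proof which needs only two counting arguments, Lagrange inversion, and Stirling's formula. It uses no complex analysis and no computer algebra. The constants come out in a simple form: for instance $\kappa_1=1/(2\nu-1)$, where $\nu$ is the positive root of $2\nu^7+7\nu^2=5$. We also correct the second-order constants printed for $A_n$ and $B_n$; the correction cancels in the ratio.

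The proof applies to every slope $2/c$ with $c\ge3$ odd, including that of Duchon's club.
\end{abstract}

\section{Introduction}

Cutting a path at a lowest point and exchanging the pieces is an old tool of enumeration. It underlies the cycle lemma of Dvoretzky and Motzkin~\cite{DM}, Bizley's formula for paths below a rational slope~\cite{Bizley}, and the identity of Nakamigawa and Tokushige~\cite{NT} which led Knuth~\cite{Knuth} to the problem considered here.

Banderier and Wallner~\cite{BW,BWlong} solved that problem with a different tool, the kernel method of~\cite{BF}. They express two generating functions through two roots of an equation of degree seven. They then determine which root is singular at each of seven dominant singularities, prove a rotation law relating the roots, and transfer Puiseux expansions to the coefficients.

We replace these steps by two observations. First, adding a step at each end of Knuth's paths of type $A$ gives exactly the paths counted by Bizley. Their generating function is therefore $1-f(t)f(-t)$ for a binomial series $f$, and $B_n$ follows by subtraction. Second, multiplying such a product by a suitable cubic preserves its even coefficients and makes one factor's coefficients decay quickly. The convolution can then be estimated term by term.

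The exact formulas are not new, although we prove all of them. Proposition~\ref{prop:bizley} is Bizley's, and we obtain it from a factorization of the kind used by Gessel~\cite{Gessel}. Theorem~\ref{thm:sum} is due to Nakamigawa and Tokushige; the telescoping of record values in our proof of it goes back at least to Kac~\cite{Kac}. Products of fractional binomial series occur for these paths in work of Sato~\cite{Sato}, in \cite[Example~5]{BF}, in Knuth's ``half-trees'' (see \cite[Section~2]{BWlong}), and recently in~\cite{VVG}. The final splitting of a convolution in Lemma~\ref{lem:conv} is the usual one, as in~\cite{Bender}. Our contribution is the route from these formulas to the asymptotics, which we have not found in the literature, and the resulting form of the constants.

\begin{definition}
A \emph{path} starts at $(0,0)$ and takes steps $\mathsf E=(1,0)$ and $\mathsf N=(0,1)$. The \emph{height} of $(x,y)$ is $2x-5y$, so $\mathsf E$ adds $2$ to the height and $\mathsf N$ subtracts $5$. We write $h_j$ for the height after $j$ steps. A \emph{bridge} is a nonempty path ending at height $0$. An \emph{arch} is a bridge whose heights are positive except at its two ends.
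\end{definition}

Section~2 counts arches, and Section~3 relates them to Knuth's problem. Section~4 gives the closed forms. Section~5 proves the main result, Theorem~\ref{thm:main}, and compares its constants with those of~\cite{BW}. Section~6 treats other slopes, and Section~7 closes with two questions.

\section{A bijection between bridges and arches}

A bridge has length $7n$ for some $n\ge1$, and there are $\binom{7n}{2n}$ bridges of this length. Let $A(z)$ be the generating function of arches, with $z^n$ marking length $7n$.

\begin{proposition}[Bridges are made of arches]\label{prop:bizley}
Bridges are in bijection with triples of paths $(U,V,W)$ such that $U$ is nonempty, $WU$ is an arch, and $V$ is a possibly empty sequence of arches. Consequently,
\begin{equation}\label{eq:bizley}
-\log\bigl(1-A(z)\bigr)=\sum_{n\ge1}\frac1{7n}\binom{7n}{2n}z^n .
\end{equation}
\end{proposition}

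\begin{proof}
A bridge ends at its starting height, so it attains its minimum at a positive time. Cut it at the first and last such times, and call the pieces $U,V,W$. Then $V$ is a sequence of arches and $WU$ is an arch. Conversely, for any such triple, $UVW$ is a bridge whose first and last minima at positive times are the ends of $U$ and of $UV$.

An arch of length $7k$ has $7k$ factorizations $WU$ with $U$ nonempty. Hence
\[
\sum_{n\ge1}\binom{7n}{2n}z^n=\frac{7zA'(z)}{1-A(z)} .
\]
Divide by $7z$ and integrate.
\end{proof}

\section{Knuth's problem}

For $n\ge1$, let $A_n$ and $B_n$ count the paths to $(5n-1,2n-1)$ which stay in the regions $y<\frac25x+\frac25$ and $y<\frac25x+\frac15$, respectively. The first values are $A_n=3,67,2374,\dots$ and $B_n=2,43,1502,\dots$. In the fourth problem of his 2014 Flajolet lecture, Knuth~\cite{Knuth} observed empirically that
\[
\frac{A_n}{B_n}=\kappa_1-\frac{\kappa_2}{n}+O(n^{-2}),\qquad \kappa_1\approx1.63026,\quad \kappa_2\approx0.159 .
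\]

These paths end at height $3$. Those counted by $A_n$ have all heights $\ge-1$, and those counted by $B_n$ have all heights $\ge0$. Prepending $\mathsf E$ to a path $\omega$ raises its heights by $2$, and every arch begins with $\mathsf E$ and ends with $\mathsf N$. So $\omega\mapsto\mathsf E\,\omega\,\mathsf N$ is a bijection from the paths counted by $A_n$ to the arches of length $7n$, and
\[
A(z)=\sum_{n\ge1}A_nz^n .
\]

\section{Closed forms for slope $2/5$}

We use Lagrange inversion \cite[Appendix~A.6]{FS}: if $p=t\,\phi(p)$ with $\phi(0)\neq0$, then $[t^m]H(p)=\frac1m[u^{m-1}]H'(u)\phi(u)^m$ for all $m\ge1$ and every power series $H$.

\begin{theorem}[Closed form for the arches]\label{thm:gf}
The series $f(t)=\sum_{m\ge0}f_mt^m$ with $f_0=1$ and
\begin{equation}\label{eq:fm}
f_m=-\frac{\Gamma\bigl(\frac{7m-1}2\bigr)}{2\,\Gamma(m+1)\,\Gamma\bigl(\frac{5m+1}2\bigr)}\qquad(m\ge1)
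\end{equation}
satisfies
\[
f(t)^5-f(t)^7=t\qquad\text{and}\qquad A(t^2)=1-f(t)f(-t).
\]
\end{theorem}

\begin{proof}
Let $p(t)$ be the power series with $p(0)=0$ and $p=t(1-p)^{-5/2}$. Put $f=(1-p)^{1/2}$. Then $f^5-f^7=p(1-p)^{5/2}=t$. Lagrange inversion gives
\[
[t^m]f=-\frac1{2m}[u^{m-1}](1-u)^{-(5m+1)/2},
\]
which is~\eqref{eq:fm}. It also gives
\[
[t^m](-\log f)=\frac1{2m}[u^{m-1}](1-u)^{-1-5m/2}=\frac1{7m}\binom{7m/2}{m}.
\]
Thus $-\log f(t)-\log f(-t)$ is the right-hand side of~\eqref{eq:bizley} at $z=t^2$.
\end{proof}

\begin{theorem}[Closed form for the sum]\label{thm:sum}
For $n\ge1$,
\[
A_n+B_n=\frac2{7n-1}\binom{7n-1}{2n}=\frac{\Gamma(7n-1)}{n\,\Gamma(2n)\,\Gamma(5n)} .
\]
\end{theorem}

\begin{proof}
Put $m=7n-1$ and consider the $\binom m{2n}$ paths to $(5n-1,2n)$. They end at height $h_m=-2$. Define the \emph{drop} of such a path as
\[
\max\bigl(0,\ \min(h_0,\dots,h_{m-1})-h_m\bigr)\in\{0,1,2\}.
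\]
A path with positive drop ends with $\mathsf N$. Deleting this step shows that $A_n$ paths have drop at least $1$, and $B_n$ paths have drop $2$. So the sum of all drops is $A_n+B_n$.

Now repeat one path indefinitely, so that $h_{j+m}=h_j-2$, and put $M_k=\min(h_0,\dots,h_k)$. For $k\ge m$ we have $M_{k-1}=\min(h_{k-m},\dots,h_{k-1})$. Hence the cyclic shift made of steps $k-m+1,\dots,k$ has drop $M_{k-1}-M_k$. The drops of the $m$ shifts $k=m,\dots,2m-1$ add up to $M_{m-1}-M_{2m-1}=2$. Each shift permutes our set of paths, so summing over all paths gives $m(A_n+B_n)=2\binom m{2n}$.
\end{proof}

\section{Asymptotics}

All the analysis, apart from Stirling's formula, is in the following lemma.

\begin{lemma}[Alternating convolutions]\label{lem:conv}
Let $F(s)=\sum_{m\ge0}F_ms^m$ have real coefficients satisfying
\[
F_m=C\,m^{-3/2}\Bigl(1+\frac Dm+O(m^{-2})\Bigr),\qquad C\ne0 .
\]
Then $g(s):=F(-s)$ is continuously differentiable on $[0,1]$, and for even $m\to\infty$,
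\[
[s^m]F(s)F(-s)=2F_m\Bigl(g(1)+\frac{3g'(1)}{2m}+O(m^{-2})\Bigr).
\]
\end{lemma}

\begin{proof}
Put
\[
\chi(s)=\tfrac14(1+s)^2(2-s)=\tfrac12+\tfrac34s-\tfrac14s^3,
\qquad G(s)=\chi(s)g(s)=\sum_{k\ge0}G_ks^k .
\]
The series $F(s)F(-s)$ is even, and the even part of $\chi$ is $\frac12$. So for even $m$,
\begin{equation}\label{eq:trick}
[s^m]F(s)F(-s)=2\,[s^m]F(s)G(s)=2\sum_{k=0}^mG_kF_{m-k}.
\end{equation}
The coefficients of $(1+s)^2F(-s)$ are $(-1)^k(F_k-2F_{k-1}+F_{k-2})$. These second differences are $O(k^{-7/2})$ by hypothesis, and therefore $G_k=O(k^{-7/2})$. It follows that $G$ and $g=G/\chi$ are continuously differentiable on $[0,1]$. Since $\chi(1)=1$ and $\chi'(1)=0$,
\[
\sum_kG_k=g(1),\qquad \sum_kkG_k=g'(1).
\]

As $\sum|F_j|<\infty$, the terms $k>m/2$ in~\eqref{eq:trick} contribute $O(m^{-7/2})=O(m^{-2}|F_m|)$. For $0\le k\le m/2$, the hypothesis gives, uniformly in $k$,
\[
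\frac{F_{m-k}}{F_m}
=\Bigl(1-\frac km\Bigr)^{-3/2}\Bigl(1+O\Bigl(\frac{1+k}{m^2}\Bigr)\Bigr)
=1+\frac{3k}{2m}+O\Bigl(\frac{1+k^2}{m^2}\Bigr).
\]
Multiply by $G_k$ and sum over $k\le m/2$. The errors total $O(m^{-2})$, because $\sum(1+k^2)|G_k|<\infty$. Extending the sum of $G_k\bigl(1+\frac{3k}{2m}\bigr)$ to all $k\ge0$ changes it by $O(m^{-5/2})$. This proves the lemma.
\end{proof}

Let $\nu\approx0.8067$ be the unique positive root of
\[
2\nu^7+7\nu^2=5 .
\]
It lies between $\frac12$ and $1$. Put
\[
\eta=\frac{2\nu^2-1}{1-\nu^2},\qquad \rho=\frac{\sqrt[7]{2^25^5}}7 .
\]

\begin{theorem}[Asymptotics of Knuth's numbers]\label{thm:main}
With $N=7n-2$,
\[
A_n=\frac{\rho^{-7n}}{\sqrt{\pi N^3}}\Bigl(\alpha_1+\frac{3\alpha_2}{2N}+O(n^{-2})\Bigr),
\qquad
B_n=\frac{\rho^{-7n}}{\sqrt{\pi N^3}}\Bigl(\beta_1+\frac{3\beta_2}{2N}+O(n^{-2})\Bigr),
\]
where
\[
\alpha_1=\frac{\sqrt5}{2\nu},\qquad
\beta_1=\sqrt5-\alpha_1,\qquad
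\alpha_2=-\frac{31+4\eta}{20}\,\alpha_1,\qquad
\beta_2=-\frac{31}{20}\sqrt5-\alpha_2 .
\]
Moreover $A_n/B_n=\kappa_1-\kappa_2/n+O(n^{-2})$, with
\[
\kappa_1=\frac1{2\nu-1}\approx1.630258,\qquad
\kappa_2=\frac{3\nu\eta}{35(2\nu-1)^2}\approx0.158668 .
\]
\end{theorem}

\begin{proof}
For fixed $a$ and $x\to+\infty$, Stirling's formula reads
\[
\Gamma(x+a)=\sqrt{2\pi}\,x^{x+a-1/2}e^{-x}\Bigl(1+\frac{6a^2-6a+1}{12x}+O(x^{-2})\Bigr).
\]
Put $t_0=\rho^{7/2}=\frac27\bigl(\frac57\bigr)^{5/2}$ and $K_n=\rho^{-7n}/\sqrt{\pi(7n)^3}$. From~\eqref{eq:fm} and Theorem~\ref{thm:sum} we get
\begin{align}
f_mt_0^m&=-\frac1{7\sqrt{2\pi m^3}}\Bigl(1+\frac9{140m}+O(m^{-2})\Bigr),\label{eq:st1}\\
A_n+B_n&=\sqrt5\,K_n\Bigl(1+\frac{27}{280n}+O(n^{-2})\Bigr).\label{eq:st2}
\end{align}
Here $\frac9{140}=\frac{11}{84}-\frac1{12}+\frac1{60}$ and $\frac{27}{280}=\frac{13}{84}-\frac1{24}-\frac1{60}$.

By~\eqref{eq:st1}, Lemma~\ref{lem:conv} applies to $F(s)=f(t_0s)$. By Theorem~\ref{thm:gf}, $A_n=-\rho^{-7n}[s^{2n}]F(s)F(-s)$. Hence
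\begin{equation}\label{eq:An}
A_n=\frac{\sqrt7}2K_n\Bigl(1+\frac9{280n}+O(n^{-2})\Bigr)\Bigl(g(1)+\frac{3g'(1)}{4n}+O(n^{-2})\Bigr).
\end{equation}

It remains to find $g(1)$ and $g'(1)$. The series $g(s)=f(-t_0s)$ converges absolutely on $[0,1]$, where it satisfies $g^7-g^5=t_0s$. Thus $g(s)\notin[0,1]$ for $0<s\le1$. Since $g(0)=1$, continuity gives $g(1)>1$. Write $g(1)=\sqrt{5/7}\,/x$ with $x>0$. The equation at $s=1$ becomes $2x^7+7x^2=5$, so $x=\nu$. Differentiating the equation gives $(7g^6-5g^4)g'=t_0$, and $t_0=g(1)^7-g(1)^5$. Therefore
\[
g(1)=\frac{\sqrt{5/7}}\nu,\qquad
\frac{g'(1)}{g(1)}=\frac{g(1)^2-1}{7g(1)^2-5}=\frac{5-7\nu^2}{35(1-\nu^2)}=\frac{3-2\eta}{35}.
\]
Substituting in~\eqref{eq:An},
\begin{equation}\label{eq:final}
A_n=\frac{\sqrt5}{2\nu}\,K_n\Bigl(1+\frac{27-12\eta}{280n}+O(n^{-2})\Bigr).
\end{equation}
Subtracting this from~\eqref{eq:st2} gives $B_n$. The stated expansions follow on using $1/n=7/N+O(n^{-2})$ and $(7n)^{-3/2}=N^{-3/2}\bigl(1-3/N+O(n^{-2})\bigr)$.

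Finally, dividing~\eqref{eq:final} by~\eqref{eq:st2} gives
\[
\lambda_n:=\frac{A_n}{A_n+B_n}=\frac1{2\nu}\Bigl(1-\frac{3\eta}{70n}+O(n^{-2})\Bigr),
\]
and expanding $A_n/B_n=\lambda_n/(1-\lambda_n)$ gives $\kappa_1$ and $\kappa_2$.
\end{proof}

The proof is complete. The rest of this section only translates our constants into the notation of \cite[Section~5]{BW}.

\paragraph{Leading constants.}
That article uses $\mu=\tau_2/\tau$, where $\tau^7=\frac25$ and $\tau_2$ is the negative solution of $\tau_2^{-2}+\tau_2^5=\tau^{-2}+\tau^5$. This equation says that $2\mu^7-7\mu^2+5=0$, so $\mu=-\nu$. Dividing by $(\mu-1)^2$ gives
\[
q(\mu):=2\mu(\mu^4+2\mu^3+3\mu^2+4\mu+5)+5=0 .
\]
Hence $\alpha_1=(\mu^4+2\mu^3+3\mu^2+4\mu+5)/\sqrt5$, as in~\cite{BW}. The values of $\beta_1$ and $\kappa_1=\alpha_1/\beta_1$ then agree too.

\paragraph{Knuth's constants.}
Write $\kappa=\kappa_1$, so that $\mu=-(1+\kappa)/(2\kappa)$. Substitution gives the quintic of~\cite{BW},
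\[
Q(\kappa):=16\kappa^5q(\mu)=23\kappa^5-41\kappa^4+10\kappa^3-6\kappa^2-\kappa-1=0,
\]
and also
\[
\kappa_2=\frac{3\kappa(1+\kappa)(1+2\kappa-\kappa^2)}{35(3\kappa^2-2\kappa-1)} .
\]
The value in~\cite{BW} is $\frac3{9800}R(\kappa)$, with $R(\kappa)=437\kappa^4-388\kappa^3-194\kappa^2-236\kappa+13$. The two are equal because
\[
(3\kappa^2-2\kappa-1)R(\kappa)=280\,\kappa(1+\kappa)(1+2\kappa-\kappa^2)+(57\kappa+13)Q(\kappa).
\]

\paragraph{A correction to the second-order constants.}
Call $\alpha_2^*,\beta_2^*$ the values printed in~\cite{BW} (arXiv version). Their sum is $-\frac9{10}\sqrt5$. This cannot be right, since Stirling's formula applied to the closed form for $A_n+B_n$ forces the sum $-\frac{31}{20}\sqrt5$.

The discrepancy can be described exactly. Read the factor $-\frac1{10}$ in the printed formula as applying to both of its fractions, and use $5\tau_2^7=7\mu^2-5$. Then
\[
\alpha_2^*=\frac{T(\mu)}{10\sqrt5\,(1-\mu^2)},\qquad
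T(\mu)=13\mu^6+22\mu^5+24\mu^4+26\mu^3+28\mu^2-28\mu-45 .
\]
The identity $2\mu T(\mu)=35-25\mu^2+(13\mu^2-4\mu-7)q(\mu)$ gives $\alpha_2^*=-\frac{9+2\eta}{10}\alpha_1$. Therefore
\[
\alpha_2=\alpha_2^*-\tfrac{13}{20}\alpha_1,\qquad
\beta_2=\beta_2^*-\tfrac{13}{20}\beta_1 .
\]
This shift leaves $\alpha_2\beta_1-\alpha_1\beta_2$ unchanged, which explains why the printed $\kappa_2$ is correct.

\section{Duchon's club and the slopes $2/c$}

Let $c\ge3$ be odd, and now give $(x,y)$ the height $2x-cy$. Let $A_n$ and $B_n$ count the paths to $(cn-1,2n-1)$ with all heights $\ge-1$ and $\ge0$, respectively.

\begin{theorem}[Other slopes]
Let $\nu$ be the positive root of $2\nu^{c+2}+(c+2)\nu^2=c$. Then
\[
\frac{A_n}{A_n+B_n}=\frac1{2\nu}\Bigl(1-\frac{(c+7)\nu^2-(c+1)}{4c(c+2)(1-\nu^2)}\cdot\frac1n+O(n^{-2})\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\ell=c+2$. As $c$ is odd, the length of a bridge is a multiple of $\ell$. The proofs in Sections~2--4 then hold with $c,\ell$ in place of $5,7$. Stirling's formula shows that Lemma~\ref{lem:conv} applies with $t_0=\frac2\ell(c/\ell)^{c/2}$, and that
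\[
\frac{-2f_{2n}}{A_n+B_n}
=\frac{\Gamma(\ell n-\frac12)\,\Gamma(cn)}{2\,\Gamma(\ell n-1)\,\Gamma(cn+\frac12)}
=\frac12\sqrt{\frac\ell c}\,\Bigl(1-\frac5{8\ell n}+\frac1{8cn}+O(n^{-2})\Bigr).
\]
As before, the equation $g^\ell-g^c=t_0s$ gives
\[
g(1)=\frac{\sqrt{c/\ell}}{\nu},\qquad \frac{g'(1)}{g(1)}=\frac{c-\ell\nu^2}{c\ell(1-\nu^2)} .
\]
Insert these in $A_n=-2f_{2n}\bigl(g(1)+\frac{3}{4n}g'(1)+O(n^{-2})\bigr)$.
\end{proof}

The case $c=3$ is the slope of Duchon's club~\cite{Duchon,BF}. There $\nu\approx0.72212$, and the analogues of Knuth's constants are $\kappa_1\approx2.251$ and $\kappa_2\approx0.310$.

\section{Conclusion}

Knuth's problem reduces to two classical enumerations and one convolution estimate. The kernel method remains the more general tool, since it handles arbitrary finite sets of jumps and arbitrary endpoints. We leave two questions.
\begin{itemize}
\item For slope $a/c$ with $a\ge3$, Bizley's formula still counts arches, but Theorem~\ref{thm:sum} should be replaced by a sum over $a$ boundaries. Is there an equally direct way to separate the terms of this sum?
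\item Can the limit $A_n/(A_n+B_n)\to1/(2\nu)$ be read off from the local shape of a long random path near its minimum?
\end{itemize}

\end{document}
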